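\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_Q}
\newcommand{\ene}{\mathcal{E}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainproblem}{Problem}
\numberwithin{equation}{section}

\title{\Large Existence and uniqueness for the Cahn--Hilliard equation\\
with a chemical potential dependent mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\chi_t-\Delta\alpha(\delta\chi_t-\Delta\chi+\phi(\chi))=0$ in three dimensions, with a mobility $\alpha'$ bounded away from zero and data of finite energy. For $\delta=0$ we remove the growth and compatibility conditions on the potential from the existence theorem of Grasselli, Miranville, Rossi and Schimperna. In particular, the logarithmic potential is admitted. The function $\alpha$ may grow exponentially if the potential is singular, and arbitrarily fast otherwise. For mobilities of any polynomial order and $\phi$ of at most quintic growth, we also prove uniqueness, regularization and the existence of the global attractor. For $\delta>0$ we prove well-posedness with no growth condition on either nonlinearity.
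\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{e:1}
\chi_t-\Delta\alpha(w)=0,\qquad w=\delta\chi_t-\Delta\chi+\phi(\chi)\qquad\text{in }Q:=\Omega\times(0,T),
\end{equation}
under homogeneous Neumann conditions. Here $\Omega\subset\R^3$ is a smooth bounded domain, $\delta\ge0$ is a viscosity coefficient and $\alpha$ is increasing. For linear $\alpha$ and $\delta=0$, this is the model of phase separation of Cahn and Hilliard \cite{CH}, with order parameter $\chi$ and chemical potential $w$. The general case, where the mobility $\alpha'(w)$ varies with the chemical potential, comes from the theory of microforces of \textsc{M.~E.~Gurtin} \cite{Gu}. The two standard choices of $\phi$ are $\phi(r)=r^3-r$ and
\begin{equation}\label{e:log}
\phi(r)=\log\frac{1+r}{1-r}-\lambda r,\qquad r\in(-1,1).
\end{equation}

The viscous problem was analyzed by \textsc{R.~Rossi} \cite{R05,R06}. The basic result for $\delta=0$ is due to \textsc{M.~Grasselli, A.~Miranville, R.~Rossi} and \textsc{G.~Schimperna} \cite[Thm.~1]{GMRS}. It gives a global solution when $\alpha'(r)$ is comparable to $1+|r|^{2p}$ and a non-negative primitive $\widehat\phi$ of $\phi$ satisfies
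\begin{equation}\label{e:old}
|\phi|^\sigma\le C(1+\widehat\phi)\qquad\text{for some }\sigma\in(0,1)\text{ with }\sigma>\frac{6p-3}{6p+2}.
\end{equation}
This excludes \eqref{e:log} for every $p$. In \cite{GMRS}, attractors and uniqueness are obtained only for $\delta>0$. Uniqueness requires either $p=0$ and a cubic $\phi$, or $p\le1$, an at most quintic $\phi$ and data in $H^2(\Omega)$.

Among later works, \cite{He} proves existence by gradient flow methods for related models, with a mobility depending also on the concentration and its gradient. A different viscous system with a chemical potential dependent mobility is treated in \cite{CGPS}. For $\delta=0$, $\phi=0$ and $\alpha=\sinh$, equation \eqref{e:1} is a crystal surface model, which has a unique strong solution for regular data \cite{PX}. For mobilities depending on $\chi$, uniqueness of weak solutions was recently proved in two dimensions \cite{CGGG}. We know of no uniqueness theorem for \eqref{e:1} with $\delta=0$, a nonlinear $\alpha$ and a double-well potential.

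Our first aim is to show that \eqref{e:old} can be dropped altogether, and that $\alpha$ need not grow polynomially (Theorem~\ref{th:1}). The difficulty is that the energy no longer gives uniform integrability of $\alpha(w)$. We bound $\alpha(w)$ in $L^1(Q)$ by combining the $L^2$ and $H^{-1}$ balances. This confines any concentration to the pure phases, where we exclude it by a test function solving an obstacle problem. Secondly, for $\delta=0$ we prove uniqueness for all $p\ge0$ and all data in $H^1(\Omega)$, up to and including the Sobolev critical growth of $\phi$ (Theorem~\ref{th:2}). The existence of the global attractor follows. Thirdly, for $\delta>0$ a cancellation between two $L^1$ estimates gives well-posedness without any growth assumption (Theorem~\ref{th:3}). The cases left open are listed in Remark~\ref{r:open}.

Section~\ref{s:2} contains the notation and two elliptic lemmas. The results are stated in Section~\ref{s:3} and proved in Sections~\ref{s:4}--\ref{s:6}. All a priori estimates are carried out on an approximate problem, which is solved in the Appendix.

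\section{Preliminaries}\label{s:2}

\paragraph{Notation and functional setup.}
We set
\[
H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad Z=\{v\in H^2(\Omega):\partial_nv=0\},
\]
and recall that $V\subset L^6(\Omega)$ and $Z\subset C^{1/2}(\overline\Omega)$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|$ for that of $H$, and $m(v)$ for the mean value of $v$. The operator $A=-\Delta$ with domain $Z$ is self-adjoint in $H$. By transposition it maps $V$ to $V'$, $H$ to $Z'$ and $L^1(\Omega)$ to $D(A^2)'$. Its inverse on functions of zero mean is denoted by $\mn$, and $\|v\|_*:=\|\nabla\mn v\|$.

We often use that
\begin{equation}\label{e:kato}
\io g(v)\,Av\ge0\qquad\text{for all }v\in Z
\end{equation}
if $g$ is non-decreasing and locally Lipschitz. By approximation, the same holds for $g=\sign$, with $\sign0=0$ (cf.\ \cite{BS}). The letters $c$ and $C$ denote positive constants which may change from line to line.

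\paragraph{A semilinear elliptic estimate.}

\begin{lemma}\label{l:ell}
Let $\beta:\R\to\R$ be non-decreasing and locally Lipschitz, and let $2\le q\le\infty$. If $v\in Z$ and $Av+\beta(v)=f\in L^q(\Omega)$, then
\begin{equation}\label{e:ell1}
\|\beta(v)\|_q\le\|f\|_q,\qquad\|Av\|_q\le2\|f\|_q.
\end{equation}
If moreover $f=w+\lambda v$ and $\|v\|_6\le R$, then
\begin{equation}\label{e:ell2}
\|v\|_\infty^{5-6/q}+\|Av\|_q\le C(1+\|w\|_q),
\end{equation}
where $C$ depends only on $R$, $\lambda$, $q$ and $\Omega$.
\end{lemma}

\begin{proof}
For $q<\infty$, \eqref{e:ell1} follows from \eqref{e:kato} with $g=|\beta|^{q-2}\beta$. The case $q=\infty$ follows in the limit. Next, the identity $v=e^{-\tau A}v+\int_0^\tau e^{-sA}Av\,\mathrm ds$ and the usual bounds for the heat semigroup give
\[
\|v\|_\infty\le C\tau^{-1/4}R+C\tau^{1-3/(2q)}\|Av\|_q\qquad\text{for }0<\tau\le1.
\]
Choosing $\tau^{-1/4}=(1+\|Av\|_q)^{1/(5-6/q)}$, we find
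\[
\|v\|_\infty^{5-6/q}\le C(1+\|Av\|_q)\le C(1+\|w\|_q+\|v\|_\infty).
\]
The last term can be absorbed, since $5-6/q\ge2$.
\end{proof}

\paragraph{An obstacle problem.}
Fix real numbers $m_0<b$ and $0<\eps\le(b-m_0)/2$. For $v$ in the affine space $H_{m_0}=\{v\in H:m(v)=m_0\}$, set
\begin{equation}\label{e:Psi}
f=\frac{v-b+\eps}{\eps},\qquad
\Psi_\eps(v)=\eps\sup_{\psi\in V,\ \psi\ge0}\Big(\io f\psi-\frac12\|\nabla\psi\|^2\Big)\ge0.
\end{equation}
This is the dual form of the $H^{-1}$ projection onto $\{v\le b-\eps\}$, known in potential theory as partial balayage \cite{GS}.

\begin{lemma}\label{l:obs}
The supremum in \eqref{e:Psi} is attained at a unique $\psi=\psi[v]$, and the following hold.
\begin{enumerate}
\item[\rm(i)] We have $\psi\in Z$, $(A\psi)^+=f^+$ and $|A\psi|\le|f|$.
\item[\rm(ii)] We have $\eps\|\nabla(\psi[v_1]-\psi[v_2])\|\le\|v_1-v_2\|_*$. The functional $\Psi_\eps$ is of class $C^1$ on $H_{m_0}$, with differential $h\mapsto\io\psi[v]h$.
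\item[\rm(iii)] If $v\le b$ and $\|v\|\le R$, then, with $C$ independent of $\eps$ and $v$,
\begin{equation}\label{e:obs}
\Psi_\eps(v)\le C\eps,\qquad\|A\psi\|_1\le2\,|\{v>b-\eps\}|,\qquad
\io\zeta^2|A\psi|\le C\|\zeta\|_V^2\quad\forall\,\zeta\in V.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\ge0$ we have
\begin{equation}\label{e:coerc}
\eps\io f\psi\le\|v-m_0\|_*\|\nabla\psi\|-\frac{b-m_0}2\|\psi\|_1.
\end{equation}
Hence maximizing sequences are bounded in $V$, and a maximizer exists. Two maximizers have the same gradient by strict concavity, and then coincide because $\io f\ne0$. The maximizer satisfies
\begin{equation}\label{e:vi}
\io\nabla\psi\cdot\nabla(\zeta-\psi)\ge\io f(\zeta-\psi)\qquad\text{for all }\zeta\in V,\ \zeta\ge0.
\end{equation}
It is therefore the limit of the solutions of the penalized problems $A\psi_j+\psi_j-j\psi_j^-=f+\psi$, which are bounded in $Z$ by \eqref{e:ell1}. Thus $\psi\in Z$ and $A\psi\ge f$, with equality on $\{\psi>0\}$. Since $A\psi=0$ a.e.\ on $\{\psi=0\}$, (i) follows.

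The estimate in (ii) is obtained by adding the inequalities \eqref{e:vi} for $v_1$ and $v_2$. The differentiability then follows from
\[
\io\psi[v_1](v_2-v_1)\le\Psi_\eps(v_2)-\Psi_\eps(v_1)\le\io\psi[v_2](v_2-v_1).
\]

In (iii) we have $f\le1$, so that $\|\nabla\psi\|^2=\io f\psi\le\|\psi\|_1$. On the other hand, \eqref{e:coerc} gives $\|\psi\|_1\le C\|\nabla\psi\|$. Hence $\|\psi\|_V\le C$ and $\Psi_\eps(v)=\frac\eps2\|\nabla\psi\|^2\le C\eps$. As $A\psi$ has zero mean, $\|A\psi\|_1=2\io f^+$, which gives the second bound.

Finally, $A\psi\le1$ and the maximum principle yield $0\le\psi\le(A+1)^{-1}(1+\psi)\le C$. For smooth $\zeta$ we deduce
\[
\|\zeta\nabla\psi\|^2=\io\zeta^2\psi A\psi-2\io\zeta\psi\nabla\zeta\cdot\nabla\psi\le C\|\zeta\|^2+C\|\nabla\zeta\|\,\|\zeta\nabla\psi\|,
\]
whence $\|\zeta\nabla\psi\|\le C\|\zeta\|_V$. Since $|A\psi|\le2-A\psi$,
\[
\io\zeta^2|A\psi|\le2\|\zeta\|^2-2\io\zeta\nabla\zeta\cdot\nabla\psi\le C\|\zeta\|_V^2.
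\]
This extends to all $\zeta\in V$ by density.
\end{proof}

\section{Main results}\label{s:3}

\subsection{Global existence for the non-viscous problem}

\paragraph{Assumptions on the nonlinearities.}
Throughout the paper,
\begin{equation}\label{A1}\tag{A1}
\alpha:\R\to\R\text{ is locally Lipschitz},\qquad\alpha(0)=0,\qquad\alpha'\ge c_0>0\ \text{ a.e.}
\end{equation}
The condition $\alpha(0)=0$ is only a normalization. The function $\phi$ is of class $C^1$ on an interval $I=(a,b)$, with $-\infty\le a<0<b\le+\infty$. For $\delta=0$ we keep hypothesis (H2) of \cite{GMRS}, that is,
\begin{equation}\label{A2}\tag{A2}
\lim_{r\searrow a}\phi(r)=-\infty,\qquad\lim_{r\nearrow b}\phi(r)=+\infty,\qquad
\lim_{r\searrow a}\phi'(r)=\lim_{r\nearrow b}\phi'(r)=+\infty.
\end{equation}
In particular, $\phi'\ge-\lambda$ for some $\lambda\ge0$. We restrict $\alpha$ further only on a side where $I$ is bounded:
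\begin{equation}\label{A3}\tag{A3}
\alpha'\le C(1+|\alpha|)\quad\text{a.e.\ on $(0,+\infty)$ if $b<+\infty$, and a.e.\ on $(-\infty,0)$ if $a>-\infty$.}
\end{equation}
This condition is void if $I=\R$. It always holds for $\alpha=\sinh$. It also follows from the growth condition of \cite{GMRS}, namely
\begin{equation}\label{P}\tag{P}
C_1(1+|r|^{2p})\le\alpha'(r)\le C_2(1+|r|^{2p})\quad\text{a.e., for some }p\ge0\text{ and }C_1,C_2>0.
\end{equation}

From now on $\widehat\phi(r)=\int_0^r\phi$. We extend $\widehat\phi$ by its limits at the finite endpoints of $I$, and by $+\infty$ outside $\overline I$. The energy is $\ene(v)=\frac12\|\nabla v\|^2+\io\widehat\phi(v)$, and the initial datum satisfies
\begin{equation}\label{e:data}
\chi_0\in V,\qquad\widehat\phi(\chi_0)\in L^1(\Omega),\qquad m_0:=m(\chi_0)\in I.
\end{equation}

\paragraph{The existence result.}

\begin{mainproblem}\label{p:1}
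Find $\chi\in C^0([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;Z)$ and $w\in L^2(0,T;V)$ such that $\chi\in I$ a.e., the functions $\alpha(w)$ and $\alpha'(w)|\nabla w|^2$ belong to $L^1(Q)$, and
\begin{align}
&\chi(t)+A\int_0^t\alpha(w)=\chi_0\qquad\text{in $D(A^2)'$, for all }t\in[0,T],\label{e:p1a}\\
&A\chi+\phi(\chi)=w\qquad\text{a.e.\ in }Q.\label{e:p1b}
\end{align}
\end{mainproblem}

\begin{maintheorem}\label{th:1}
Assume \eqref{A1}--\eqref{A3} and \eqref{e:data}. Then Problem~\ref{p:1} has a solution such that $\chi\in L^2(0,T;W^{2,6}(\Omega))$ and
\begin{equation}\label{e:enin}
\ene(\chi(t))+\int_0^t\!\io\alpha'(w)|\nabla w|^2\le\ene(\chi_0)\qquad\text{for all }t\in[0,T].
\end{equation}
If \eqref{P} holds, then every solution satisfies, with $\rho_p=\frac{2p+2}{2p+1}$ and $\kappa_p=\frac{6p+6}{2p+1}$,
\begin{equation}\label{e:regP}
w\in L^{2p+2}(0,T;L^{6p+6}(\Omega)),\qquad\alpha(w),\ \mn\chi_t\in L^{\rho_p}(0,T;L^{\kappa_p}(\Omega)).
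\end{equation}
\end{maintheorem}

\begin{remark}
By \eqref{e:regP}, under \eqref{P} we solve \cite[Problem~1]{GMRS} without hypotheses (H3) and (H4) of that paper, which are \eqref{e:old}. The time exponent stated there is $\eta_{p\sigma}=\frac{6-\sigma}{(3-3\sigma)(2p+1)}$. Its derivation uses the $L^2(Q)$ bound on $\nabla(|w|^pw)$, and so yields $\min\{\eta_{p\sigma},\rho_p\}$. Here we reach $\rho_p$ for every potential.
\end{remark}

\subsection{Well-posedness and global attractor for the non-viscous problem}

We now suppose that
\begin{equation}\label{A4}\tag{A4}
I=\R,\qquad|\phi'(r)|\le C(1+r^4)\quad\text{for all }r\in\R.
\end{equation}
Thus $\widehat\phi$ may have the critical growth for the embedding $V\subset L^6(\Omega)$, and \eqref{e:data} reduces to $\chi_0\in V$.

\begin{maintheorem}\label{th:2}
Assume \eqref{A1}, \eqref{A2}, \eqref{A4}, and \eqref{P} with any $p\ge0$. For every $\chi_0\in V$, Problem~\ref{p:1} has exactly one solution. For all $\tau\in(0,T)$ and $q<\infty$,
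\begin{equation}\label{e:smooth}
\chi\in W^{1,\infty}(\tau,T;H)\cap L^\infty(\tau,T;W^{2,q}(\Omega)),\qquad\alpha(w)\in L^\infty(\tau,T;Z).
\end{equation}
Moreover, given $\chi_0$, $R>0$ and $\vartheta\in(0,1)$, there is $C$ such that the solution $\widetilde\chi$ from any datum with $\|\widetilde\chi_0\|_V\le R$ satisfies
\begin{equation}\label{e:holder}
\|\chi-\widetilde\chi\|_{C^0([0,T];H)}\le C\|\chi_0-\widetilde\chi_0\|^\vartheta.
\end{equation}
\end{maintheorem}

\begin{corollary}\label{c:att}
Under the same assumptions, for every $\mu\ge0$ the solutions define a semigroup of continuous maps $S(t)$ on $\{v\in V:|m(v)|\le\mu\}$. This semigroup has a global attractor, which is bounded in $Z$.
\end{corollary}

\subsection{Well-posedness for the viscous problem}

For $\delta>0$ we drop \eqref{A3} and weaken \eqref{A2} to
\begin{equation}\label{A5}\tag{A5}
\phi'\ge-\lambda\ \text{ on $I$ for some }\lambda\ge0,\qquad|\phi|\to+\infty\ \text{ at each finite endpoint of }I.
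\end{equation}

\begin{mainproblem}\label{p:2}
Find $\chi\in H^1(0,T;H)\cap L^2(0,T;Z)$ and $w\in L^2(0,T;V)$ such that $\chi(0)=\chi_0$, $\chi\in I$ a.e., $\alpha(w(t))\in Z$ for a.a.\ $t$, and
\begin{equation}\label{e:p2}
\chi_t+A\alpha(w)=0,\qquad\delta\chi_t+A\chi+\phi(\chi)=w\qquad\text{a.e.\ in }Q.
\end{equation}
\end{mainproblem}

\begin{maintheorem}\label{th:3}
Let $\delta>0$ and assume \eqref{A1}, \eqref{A5} and \eqref{e:data}. Then Problem~\ref{p:2} has exactly one solution. Two solutions with data $\chi_0$ and $\widetilde\chi_0$ satisfy
\begin{equation}\label{e:L1}
\|\chi(t)-\widetilde\chi(t)\|_1\le\exp\Big(\frac{2\lambda t}\delta+\frac{2t}{c_0\delta^2}\Big)\|\chi_0-\widetilde\chi_0\|_1\qquad\text{for all }t\in[0,T].
\end{equation}
\end{maintheorem}

In particular, the solutions of \cite[Thm.~2]{GMRS} are always unique, and the generalized semiflow of \cite[Thm.~3]{GMRS} is a semigroup.

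\begin{remark}\label{r:open}
Two questions remain open for $\delta=0$. One is existence when $\phi$ is singular and \eqref{A3} fails. That condition is used only in the last step of Section~\ref{ss:conc}. The other is uniqueness beyond \eqref{A4}, in particular for \eqref{e:log}. We do not claim that either restriction is necessary.
\end{remark}

\section{Proof of Theorem~\ref{th:1}}\label{s:4}

\paragraph{The approximate problem.}
For large $n\in\mathbb N$, with the convention $\phi'=+\infty$ outside $I$, define on $\R$
\[
\alpha_n(r)=\int_0^r\min\{\alpha',n\},\qquad\phi_n(r)=\phi(0)+\int_0^r\min\{\phi',n\}.
\]
Then $c_0\le\alpha_n'\le n$ and $-\lambda\le\phi_n'\le n$. On any compact subset of $\R$ (of $I$, respectively), we have $\alpha_n=\alpha$ ($\phi_n=\phi$, respectively) for large $n$. The primitives $\widehat\phi_n(r)=\int_0^r\phi_n$ increase to $\widehat\phi$, and we denote by $\ene_n$ the corresponding energies. We also set
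\[
\beta_n(r)=\phi_n(r)+\lambda r,\qquad z_n(r)=\int_0^r\sqrt{\alpha_n'},
\]
and define $\beta$ and $z$ in the same way from $\phi$ and $\alpha$. Under \eqref{A2}, given $L\ge1$, we have $\phi_n'\ge L$ outside a fixed compact subset of $I$ for all $n\ge L$. Hence
\begin{equation}\label{e:super}
\phi_n(r)\sign r\ge L|r|-C_L\qquad\text{for all }r\in\R,\ n\ge L.
\end{equation}

In the Appendix we construct $\chi_n\in H^1(0,T;H)\cap L^2(0,T;Z)$, $w_n\in L^2(0,T;V)$ and $u_n=\alpha_n(w_n)\in L^2(0,T;Z)$ such that
\begin{align}
&\partial_t\chi_n+Au_n=0,\label{e:n1}\\
&\delta\partial_t\chi_n+A\chi_n+\phi_n(\chi_n)=w_n.\label{e:n2}
\end{align}
If $\delta=0$, then also $\chi_n\in H^1(0,T;Z)$. The initial values $\chi_{0,n}$ satisfy
\begin{equation}\label{e:n0}
m(\chi_{0,n})=m_0,\qquad\chi_{0,n}\to\chi_0\ \text{ in }H,\qquad\ene_n(\chi_{0,n})\le\ene(\chi_0)+1/n.
\end{equation}
The constants below do not depend on $n$.

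\subsection{A priori estimates}\label{ss:est}

The first two estimates also cover the setting of Theorem~\ref{th:3}.

\paragraph{First a priori estimate.}
Equation \eqref{e:n1} gives $m(\chi_n)\equiv m_0$. Testing it by $w_n$ and \eqref{e:n2} by $\partial_t\chi_n$, we get
\begin{equation}\label{e:en}
\ddt\ene_n(\chi_n)+\delta\|\partial_t\chi_n\|^2+\|\nabla z_n(w_n)\|^2=0.
\end{equation}
Under \eqref{A2}, $\widehat\phi_n\ge-C$ by \eqref{e:super}. If $\delta>0$ and only \eqref{A5} holds, we use instead $\widehat\phi_n(r)\ge-C(1+r^2)$, the inequality $\ddt\|\chi_n\|^2\le2\|\chi_n\|\|\partial_t\chi_n\|$ and Gronwall's lemma. In both cases,
\begin{equation}\label{e:est1}
\sup_{[0,T]}\|\chi_n\|_V^2+\int_0^T\big(\delta\|\partial_t\chi_n\|^2+\|\nabla z_n(w_n)\|^2+\|\nabla w_n\|^2\big)\le C.
\end{equation}

\paragraph{Second a priori estimate.}
We control the mean of $w_n$ as in \cite{KNP,MZ}. Choose $d>0$ with $m_0\pm d\in I$. Comparing $\beta_n(r)$ with $\beta_n(m_0\pm d)$, we obtain by monotonicity
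\[
d\,|\beta_n(r)|\le\beta_n(r)(r-m_0)+C(1+|r|).
\]
We test \eqref{e:n2} by $\chi_n-m_0$ and use $m(w_n)=m(\phi_n(\chi_n))$. This gives
\begin{equation}\label{e:mean}
|m(w_n)|\le C\big(1+\|w_n-m(w_n)\|+\delta\|\partial_t\chi_n\|\big).
\end{equation}
By \eqref{e:est1}, Poincar\'e's inequality and \eqref{e:ell1},
\begin{equation}\label{e:est2}
\|w_n\|_{L^2(0,T;V)}+\|\chi_n\|_{L^2(0,T;Z)}+\|\phi_n(\chi_n)\|_{L^2(Q)}\le C.
\end{equation}
For the rest of this section $\delta=0$. Then \eqref{e:ell1} with $q=6$ also bounds $\chi_n$ in $L^2(0,T;W^{2,6}(\Omega))$.

\paragraph{Third a priori estimate.}
We now bound $u_n$ in $L^1(Q)$. The interior point $m_0$ is used much as in the variation estimate for reflected paths in a convex set \cite{Ta}.

Fix $r_-<m_0<r_+$ in $I$ such that $\phi(r_-)\le0\le\phi(r_+)$ and $\phi'\ge0$ outside $(r_-,r_+)$. Let $\theta_n$ be the continuous function which equals $\alpha_n\circ\phi_n$ outside $(r_-,r_+)$ and is affine on $[r_-,r_+]$. For large $n$ it is non-decreasing and Lipschitz, and it is bounded on compact subsets of $I$ uniformly in $n$. Set
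\[
F_n(s,r)=\big(\alpha_n(s)-\theta_n(r)\big)\big(s-\phi_n(r)\big)+\alpha_n(s)(r-m_0).
\]
Testing \eqref{e:n1} by $\chi_n+\mn(\chi_n-m_0)$, we find
\[
\frac12\ddt\big(\|\chi_n\|^2+\|\chi_n-m_0\|_*^2\big)+\io u_n(A\chi_n+\chi_n-m_0)=0.
\]
Now $A\chi_n=w_n-\phi_n(\chi_n)$, and $\io\theta_n(\chi_n)A\chi_n\ge0$ by \eqref{e:kato}. Therefore
\begin{equation}\label{e:F}
\iq F_n(w_n,\chi_n)\le C.
\end{equation}

The first product in $F_n$ is non-negative when $r\notin(r_-,r_+)$. Consequently, for every $k>0$,
\begin{alignat}{2}
F_n(s,r)&\ge-C_k(1+|r|)&\qquad&\text{if }|s|\le k,\label{e:Fa}\\
F_n(s,r)&\ge(r-m_0)\,\alpha_n(s)&&\text{if }s\ge0,\ r\ge r_+.\label{e:Fb}
\end{alignat}
Furthermore, given $\ell\in I$ and $L\ge1$, there is $k>0$ such that, for all large $n$,
\begin{equation}\label{e:Fc}
F_n(s,r)\ge L(1+|r|)\,\alpha_n(s)\qquad\text{if }s\ge k,\ r\le\ell.
\end{equation}
Indeed, let $r\le\ell$ and let $s$ be large. Then $\theta_n(r)\le\theta_n(\ell)\le\frac12c_0s\le\frac12\alpha_n(s)$. By \eqref{e:super}, we also have $s-\phi_n(r)\ge s-C_{\ell,L}+2(L+1)|r|\ge0$. Thus $F_n(s,r)\ge\alpha_n(s)\big(\frac12(s-C_{\ell,L})-m_0+L|r|\big)$, which proves \eqref{e:Fc}.

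Our assumptions are invariant under a change of sign of $\chi$ and $w$, so \eqref{e:Fb} and \eqref{e:Fc} have counterparts for negative $s$. Taking $\ell=r_\pm$ and $L=1$, we obtain $F_n(s,r)\ge c|\alpha_n(s)|-C(1+|r|)$ on $\R^2$. Hence \eqref{e:F} gives
\begin{equation}\label{e:est3}
\|u_n\|_{L^1(Q)}+\|F_n(w_n,\chi_n)\|_{L^1(Q)}\le C.
\end{equation}
Since $L$ in \eqref{e:Fc} is arbitrary, we conclude that, for every $\ell\in I$,
\begin{equation}\label{e:away}
\lim_{k\to\infty}\limsup_{n\to\infty}\iint_{\{w_n>k,\ \chi_n\le\ell\}\cup\{w_n<-k,\ \chi_n\ge\ell\}}(1+|\chi_n|)\,|u_n|=0.
\end{equation}

\subsection{Compactness}\label{ss:comp}

By \eqref{e:est3}, $\partial_t\chi_n$ is bounded in $L^1(0,T;D(A^2)')$. Together with \eqref{e:est2}, this makes $\{\chi_n\}$ relatively compact in $L^2(0,T;V)$, by the Aubin--Lions--Simon lemma \cite[Cor.~4]{Si}. Along a subsequence,
\[
\chi_n\to\chi\quad\text{in $L^2(0,T;V)$ and a.e.},\qquad w_n\rightharpoonup w\quad\text{in }L^2(0,T;V),
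\]
and $\chi$ inherits the above bounds on $\chi_n$.

At a point where $\chi_n\to\chi\ge b$, we have $\liminf\beta_n(\chi_n)\ge\beta(\ell)$ for all $\ell\in I$, so that $\beta_n(\chi_n)\to+\infty$. By \eqref{e:est2} and Fatou's lemma, such points form a null set. The same applies at $a$, and so $\chi\in I$ a.e. It follows that $\phi_n(\chi_n)\to\phi(\chi)$ a.e., and then in $L^{6/5}(Q)$ by \eqref{e:est2}. Thus
\begin{equation}\label{e:fconv}
A\chi_n+\phi_n(\chi_n)\to A\chi+\phi(\chi)\qquad\text{in }L^1(0,T;V'),
\end{equation}
which proves \eqref{e:p1b}.

By interpolation between $V'$ and $V$, we have $w_n\to w$ in $L^1(0,T;H)$, and we may assume convergence a.e. Then $u_n\to u:=\alpha(w)$ a.e., and $u\in L^1(Q)$ by \eqref{e:est3}. Let $T_k$ be the truncation at $\pm k$. Since $z_n(T_kw_n)\to z(T_kw)$ in $L^2(Q)$, lower semicontinuity and the limit $k\to\infty$ give
\begin{equation}\label{e:lsc}
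\int_0^t\!\io\alpha'(w)|\nabla w|^2\le\liminf_{n\to\infty}\int_0^t\|\nabla z_n(w_n)\|^2\le C\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Absence of concentration}\label{ss:conc}

We claim that $u_n\to u$ in $L^1(Q)$. For fixed $k$ and large $n$, write
\[
u_n=\alpha(T_kw_n)+e^+_{n,k}-e^-_{n,k},\qquad e^+_{n,k}=(u_n-\alpha(k))^+,\quad e^-_{n,k}=(\alpha(-k)-u_n)^+.
\]
The first term converges to $\alpha(T_kw)$ in $L^2(Q)$. It is therefore enough to prove that
\[
\nu_\pm:=\lim_{k\to\infty}\limsup_{n\to\infty}\iq e^\pm_{n,k}=0.
\]
By symmetry we consider $\nu_+$ only. From \eqref{e:Fb}, \eqref{e:est3} and \eqref{e:away} we get $\nu_+\le C/(\ell-m_0)$ for all $\ell\in[r_+,b)$. This settles the case $b=+\infty$.

Let $b<+\infty$ and fix $\eps$ as in Lemma~\ref{l:obs}. Put $\psi_n(t)=\psi[\chi_n(t)]$ and $\psi^\eps(t)=\psi[\chi(t)]$. By parts (i) and (ii) of that lemma,
\[
|A\psi_n|\le C_\eps(1+|\chi_n|),\qquad A\psi_n\rightharpoonup A\psi^\eps\quad\text{in }L^2(Q).
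\]
We test \eqref{e:n1} by $\psi_n$. Since $\chi_0\le b$, we obtain
\begin{equation}\label{e:test}
\iq u_nA\psi_n=\Psi_\eps(\chi_{0,n})-\Psi_\eps(\chi_n(T))\le\Psi_\eps(\chi_{0,n})\longrightarrow\Psi_\eps(\chi_0)\le C\eps.
\end{equation}
By (i) again, $A\psi_n\ge1/2$ where $\chi_n>b-\eps/2$, and $A\psi_n\le0$ where $\chi_n<b-\eps$. Hence
\[
(e^+_{n,k}-e^-_{n,k})A\psi_n\ge\tfrac12e^+_{n,k}-C_\eps(1+|\chi_n|)|u_n|\,\mathbf 1_{\{w_n>k,\ \chi_n\le b-\eps/2\}\cup\{w_n<-k,\ \chi_n\ge b-\eps\}}.
\]
We insert this in \eqref{e:test}, and let first $n\to\infty$ and then $k\to\infty$. In view of \eqref{e:away},
\begin{equation}\label{e:nu}
\frac{\nu_+}2\le C\eps+\limsup_{k\to\infty}\Big(-\iq\alpha(T_kw)A\psi^\eps\Big)
\le C\eps+\iint_{Q_\eps}u^-+\iq u^+|A\psi^\eps|.
\end{equation}
Here $Q_\eps=\{(x,t):\chi(x,t)>b-\eps\}$, and we have used that $(A\psi^\eps)^+\le\mathbf 1_{Q_\eps}$. Since $\chi<b$ a.e., $|Q_\eps|\to0$ as $\eps\searrow0$. So the first two terms on the right tend to zero.

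For the third term we use \eqref{A3}. The function $h=\sqrt{1+u^+}$ belongs to $L^2(Q)$, and
\[
|\nabla h|^2=\frac{\alpha'(w)^2|\nabla w|^2}{4(1+\alpha(w))}\mathbf 1_{\{w>0\}}\le C\alpha'(w)|\nabla w|^2.
\]
Thus $h\in L^2(0,T;V)$ by \eqref{e:lsc}; the chain rule is justified by truncating $w$. For every $j>0$ we have $u^+\le2j^2+2((h-j)^+)^2$, and \eqref{e:obs} gives
\[
\iq u^+|A\psi^\eps|\le4j^2|Q_\eps|+C\int_0^T\|(h-j)^+\|_V^2,
\]
with $C$ independent of $\eps$ and $j$. Letting $\eps\searrow0$ and then $j\to\infty$ in \eqref{e:nu}, we find $\nu_+=0$.

\subsection{Conclusion of the proof}

By the claim, $\chi_n(t)=\chi_{0,n}-A\int_0^tu_n$ converges in $D(A^2)'$ uniformly in $t$. Because of \eqref{e:est1}, the convergence holds in $C^0([0,T];H)$, and \eqref{e:p1a} follows. For every $t$ and $j$, we have $\liminf_n\ene_n(\chi_n(t))\ge\ene_j(\chi(t))$, and $\ene_j\nearrow\ene$. Hence \eqref{e:n0}, \eqref{e:en} and \eqref{e:lsc} give \eqref{e:enin}.

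Finally, assume \eqref{P} and let $(\chi,w)$ be any solution. Then $z(w)\in L^1(Q)$ and $\nabla z(w)\in L^2(Q)$. For a.a.\ $t$, define $y=y(t)\in\R$ by $z(y)=m(z(w))$. The proof of \eqref{e:mean} applies to \eqref{e:p1b}. Since $\|w-m(w)\|\le\|w-y\|$, it yields
\[
|y|\le|m(w)|+C\|w-y\|\le C(1+\|w-y\|).
\]
On at least one third of any segment starting at $y$, the variable has modulus at least $|y|/2$. Hence \eqref{P} gives $|z(r)-z(y)|\ge c(1+|y|)^p|r-y|$ for all $r$. By Poincar\'e's inequality for $z(w)$,
\[
(1+|y|)^{p+1}\le C(1+|y|)^p+C\|\nabla z(w)\|.
\]
Thus $|m(z(w))|=|z(y)|\le C(1+\|\nabla z(w)\|)$, and
\begin{equation}\label{e:zV}
z(w)\in L^2(0,T;V).
\end{equation}
Now \eqref{e:regP} follows from $V\subset L^6(\Omega)$, \eqref{P} and \eqref{e:p1a}.\qed

\section{Proofs of Theorem~\ref{th:2} and Corollary~\ref{c:att}}\label{s:5}

If $\phi=0$, the flow contracts the $H$-distance and decreases the integral of a primitive of $\alpha$ evaluated at $w$; see \cite{PX} for $\alpha=\sinh$. We estimate the errors which $\phi$ produces in these two properties. We first show that the solution built in Section~\ref{s:4} regularizes, and then compare it with an arbitrary solution.

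\subsection{Regularization estimates}

In this subsection the constants depend on the initial datum only through a bound for $\|\chi_0\|_V$. We drop the index $n$ from $\chi_n$, $w_n$ and $u_n$, and write $\simeq$ for two-sided bounds uniform in $n$.

The weight $\mathsf a(r)=\min\{1+|r|^{2p},n\}$ is non-decreasing in $|r|$ and satisfies $\mathsf a(2r)\le4^p\mathsf a(r)$. With $\widehat\alpha_n(r)=\int_0^r\alpha_n$, it follows from \eqref{P} that
\begin{equation}\label{e:equiv}
\alpha_n'\simeq\mathsf a,\qquad|\alpha_n(r)|\simeq|r|\,\mathsf a(r),\qquad\widehat\alpha_n(r)\simeq z_n(r)^2\simeq r^2\mathsf a(r).
\end{equation}
We introduce the functions of time
\[
P=1+\io\widehat\alpha_n(w),\quad N=1+\|z_n(w)\|_V^2,\quad Y=\|Au\|^2,\quad W=\|w\|_\infty,\quad U=W\mathsf a(W).
\]
Note that $U\simeq\|u\|_\infty$.

\paragraph{First estimate.}
Since $|\phi_n'|\le|\phi'|$, \eqref{A4} and \eqref{e:est1} bound $\phi_n(\chi)$ in $L^{6/5}(\Omega)$. Hence $\|w\|_{V'}\le C$. For $q=\frac{p+2}{p+1}$ we have $|z_n(r)|^q\le C(1+rz_n(r))$, and so
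\[
\io|z_n(w)|^q\le C\big(1+\|w\|_{V'}\|z_n(w)\|_V\big)\le CN^{1/2}.
\]
Poincar\'e's inequality gives $N\le C(1+\|\nabla z_n(w)\|^2+N^{1/q})$, where the last term can be absorbed. Moreover, $2=q\theta+6(1-\theta)$ for $\theta=\frac{4p+4}{5p+4}$. By H\"older's inequality, $\|z_n(w)\|^2\le CN^{\theta/2+3(1-\theta)}$. Altogether,
\begin{equation}\label{e:PN}
\int_0^TN\le C,\qquad P\le CN^\gamma,\qquad\text{where }\gamma:=\frac{5p+2}{5p+4}.
\end{equation}

\paragraph{Second estimate.}
Consider a time at which $u\in Z$ and $W\ge1$, and set $\varrho=U^2/(U^2+Y)\in(0,1]$. Choose $x_0\in\overline\Omega$ with $|w(x_0)|=W$. The $C^{1/2}$ seminorm of $u$ is at most $CY^{1/2}$, and $\varrho Y\le U^2$. Hence $|u|\ge cU$ on $\Omega\cap B(x_0,c\varrho)$, a set of measure at least $c\varrho^3$. On this set \eqref{e:equiv} gives $|w|\ge cW$, and thus $uw\ge cUW$. Using $V\subset L^6(\Omega)$ for the second bound, we deduce
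\begin{equation}\label{e:ball}
UW\varrho^3\le CP,\qquad UW\varrho\le CN.
\end{equation}
Consequently,
\[
U^2W^{2/5}=(U^2/\varrho)^{4/5}(U^2W^2\varrho^4)^{1/5}\le C(U^2+Y)^{4/5}(NP)^{1/5}.
\]
Since $U^2\le U^2W^{2/5}$, Young's inequality yields, for every $\eps>0$,
\begin{equation}\label{e:crit}
U^2(1+W)^{2/5}\le\eps Y+C_\eps NP.
\end{equation}
This is trivially true for $W\le1$ as well.

\paragraph{Third estimate.}
As $\chi\in H^1(0,T;Z)$, we may differentiate \eqref{e:n2} in time and test by $u$. Using $Au=-\chi_t$, we get
\[
P'=-Y+\io u\,\phi_n'(\chi)\chi_t\le-\frac Y2+CU^2\io\phi_n'(\chi)^2.
\]
By \eqref{A4} and \eqref{e:ell2} with $q=\infty$,
\[
\io\phi_n'(\chi)^2\le C\big(1+\|\chi\|_\infty^2\|\chi\|_6^6\big)\le C(1+W)^{2/5}.
\]
Then \eqref{e:crit} gives $P'+Y/4\le CNP$. By Gronwall's lemma and \eqref{e:PN}, $\sup_{[s,T]}P+\int_s^TY\le CP(s)$. Averaging over $s\in(0,t)$, we arrive at
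\begin{equation}\label{e:rate}
\operatorname*{ess\,sup}_{(t,T)}P+\int_t^TY\le\frac Ct\int_0^tN^\gamma\le Ct^{-\gamma}\qquad\text{for all }t\in(0,T).
\end{equation}

\paragraph{Consequences for the limit.}
From now on $(\chi,w)$ is the limit solution, $u=\alpha(w)$, and $P,N,Y,W,U$ are defined with $\alpha$, $z$ and $\mathsf a(r)=1+|r|^{2p}$. By lower semicontinuity, $u(t)\in Z$ for a.a.\ $t$, and \eqref{e:rate} and the bound on $\int_0^TN$ persist. The proof of \eqref{e:ball} applies without change.

Let $W\ge1$. The second inequality in \eqref{e:ball} gives $W^{2p+2}\le CN$ if $Y\le U^2$, and $W^{6p+4}\le CNY$ otherwise. Since $6p+4=(2+\gamma)(2p+\frac85)$, in all cases
\[
G:=(1+W)^{2p+8/5}\le CN+C(NY)^{1/(2+\gamma)}.
\]
Thus $G\in L^1(t,T)$ for every $t>0$. For $2t\le T$, H\"older's inequality gives
\[
\int_t^{2t}G\le C\int_t^{2t}N+C\Big(\int_t^{2t}N\Big)^{1/(2+\gamma)}\Big(t^\gamma\int_t^{2t}Y\Big)^{1/(2+\gamma)}.
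\]
The last factor is bounded by \eqref{e:rate}, and $N\in L^1(0,T)$. Hence $\int_t^{2t}G\to0$ as $t\searrow0$. Summing over dyadic intervals, we obtain
\begin{equation}\label{e:G}
\int_s^TG=o\big(\log(1/s)\big)\qquad\text{as }s\searrow0.
\end{equation}

\subsection{Proof of Theorem~\ref{th:2}}

Let $(\widetilde\chi,\widetilde w)$ be any solution to Problem~\ref{p:1} with datum $\widetilde\chi_0\in V$. Set
\[
\underline\chi=\chi-\widetilde\chi,\qquad\underline w=w-\widetilde w,\qquad\underline u=\alpha(w)-\alpha(\widetilde w),\qquad g=\phi(\chi)-\phi(\widetilde\chi),
\]
and $M=1+\|\chi\|_\infty+\|\widetilde\chi\|_\infty$. From \eqref{e:regP}, and from \eqref{e:ell2} with $q=6p+6$, we get
\[
M^{10p+8}\in L^1(0,T),\qquad A\underline\chi\in L^{2p+2}(Q),\qquad\underline u\in L^{\rho_p}(Q).
\]
The exponents $2p+2$ and $\rho_p$ are conjugate. We may therefore apply $e^{-\tau A}$ to the difference of the equations \eqref{e:p1a}, differentiate in time, test by $e^{-\tau A}\underline\chi$ and let $\tau\searrow0$. We find that $\|\underline\chi\|^2$ is absolutely continuous, with
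\[
\frac12\ddt\|\underline\chi\|^2=-\io\underline u\,A\underline\chi=-\io\underline u\,(\underline w-g).
\]
Where $|\underline w|\ge|g|$, we have $\underline u\,(\underline w-g)\ge0$ by monotonicity. Elsewhere, \eqref{P} gives
\[
-\underline u\,(\underline w-g)\le|\underline u|\,|g|\le C(1+|w|+|g|)^{2p}g^2.
\]
Since $|g|\le CM^4|\underline\chi|\le CM^5$, we conclude that
\begin{equation}\label{e:diff}
\ddt\|\underline\chi\|^2\le C(1+W+M^5)^{2p}M^8\|\underline\chi\|^2\le C\big(G+M^{10p+8}\big)\|\underline\chi\|^2.
\end{equation}

We do not know that $G$ is integrable at $t=0$, so we argue as in Nagumo's uniqueness criterion. By \eqref{e:p1a} and \eqref{e:regP}, $\|\underline\chi(t)-\underline\chi(0)\|_{Z'}\le Ct^{1/(2p+2)}$. The inequality $\|v\|\le C\|v\|_{Z'}^{1/3}\|v\|_V^{2/3}$ then gives
\[
\|\underline\chi(t)\|\le\|\underline\chi(0)\|+Ct^{1/(6p+6)}.
\]
We use this on $[0,s]$, and \eqref{e:G}--\eqref{e:diff} on $[s,T]$. For every $\eps>0$ we obtain
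\[
\|\underline\chi\|_{C^0([0,T];H)}\le C_\eps s^{-\eps}\big(\|\underline\chi(0)\|+s^{1/(6p+6)}\big)\qquad\text{for all }s\in(0,T].
\]
If $\underline\chi(0)=0$, we take $\eps<1/(6p+6)$ and let $s\searrow0$. This proves uniqueness.

Every solution is thus the one constructed above. In particular, the norms of $(\widetilde\chi,\widetilde w)$ just used are bounded in terms of $\|\widetilde\chi_0\|_V$. Choosing $s=\min\{T,\|\underline\chi(0)\|^{6p+6}\}$ and $\eps=(1-\vartheta)/(6p+6)$, we get \eqref{e:holder}.

Finally, we apply \eqref{e:diff} to $\widetilde\chi=\chi(\cdot+h)$, starting from a time $s\in(\tau/2,\tau)$, and average over $s$. This gives
\[
\|\chi(t+h)-\chi(t)\|^2\le C_\tau h^2\int_{\tau/2}^TY\qquad\text{for }\tau\le t\le T-h.
\]
Hence $Au=-\chi_t\in L^\infty(\tau,T;H)$. The mean of $u$ is bounded on $(\tau,T)$ by \eqref{e:rate}, so $u\in L^\infty(\tau,T;Z)$. In particular $w$ is bounded there, and \eqref{e:smooth} follows from \eqref{e:ell2} and elliptic regularity.\qed

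\subsection{Proof of Corollary~\ref{c:att}}

By uniqueness, the maps $S(t)$ form a semigroup. For $t>0$, \eqref{e:rate} and \eqref{e:ell2} show that $S(t)$ maps bounded subsets of $V$ into bounded subsets of $Z$. Interpolating with \eqref{e:holder}, we see that $S(t)$ is continuous in $V$.

Let $|m_0|\le\mu$. From $\phi_n'\ge-\lambda$ and \eqref{e:super} we have, for large $n$,
\[
\widehat\phi_n(r)\le\widehat\phi_n(m_0)+\phi_n(r)(r-m_0)+\frac\lambda2(r-m_0)^2\le2\phi_n(r)(r-m_0)+C_\mu.
\]
Testing \eqref{e:n2} by $\chi_n-m_0$ therefore gives $\ene_n(\chi_n)\le C_\mu(1+\|\nabla w_n\|^2)$. We insert this in \eqref{e:en} and let $n\to\infty$, to get
\[
\ene(S(t)\chi_0)\le\ene(\chi_0)e^{-c_\mu t}+C_\mu.
\]
So there is a bounded absorbing set. Its image under $S(1)$ is absorbing and bounded in $Z$, hence relatively compact in $V$. A semigroup of continuous maps with a relatively compact absorbing set has a global attractor, contained in the closure of that set \cite[Thm.~I.1.1]{Te}.\qed

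\section{Proof of Theorem~\ref{th:3}}\label{s:6}

\paragraph{Existence.}
Estimates \eqref{e:est1} and \eqref{e:est2} now bound $\chi_n$ in $H^1(0,T;H)\cap L^2(0,T;Z)$. The argument of Section~\ref{ss:comp} applies up to \eqref{e:fconv}. It gives a limit $(\chi,w)$ with $\chi\in I$ a.e., which satisfies the initial condition and the second equation in \eqref{e:p2}.

To obtain the first equation, we eliminate $\partial_t\chi_n$ from \eqref{e:n1}--\eqref{e:n2}:
\begin{equation}\label{e:res}
w_n+\delta Au_n=f_n:=A\chi_n+\phi_n(\chi_n).
\end{equation}
Let $f=A\chi+\phi(\chi)\in L^2(Q)$. By \eqref{e:fconv}, we may assume that $f_n(t)\to f(t)$ in $V'$ and $f(t)\in H$ for a.a.\ $t$. Fix such a $t$. Testing \eqref{e:res} by $w_n(t)$ bounds $w_n(t)$ in $V$, and then $u_n(t)-m(u_n(t))$ is bounded in $V$ too.

Every subsequence thus has a further subsequence along which these two sequences converge weakly in $V$, strongly in $H$ and a.e. Call $\omega$ the limit of $w_n(t)$. Since $u_n(t)\to\alpha(\omega)$ a.e., the means $m(u_n(t))$ converge as well. Hence
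\[
\omega+\delta A\alpha(\omega)=f(t),\qquad\alpha(\omega)\in Z.
\]
This equation has at most one solution, by \eqref{e:kato} with $g=\sign$. So the whole sequence $w_n(t)$ converges in $H$ for a.a.\ $t$, and its limit must be $w(t)$. We conclude that $\delta A\alpha(w)=f-w=-\delta\chi_t$.

\paragraph{Uniqueness and continuous dependence.}
For two solutions, define $\underline\chi$, $\underline w$ and $\underline u$ as in Section~\ref{s:5}, and let $\underline\xi=\beta(\chi)-\beta(\widetilde\chi)$. Then
\[
\delta\underline\chi_t+A\underline\chi+\underline\xi=\underline w+\lambda\underline\chi.
\]
Testing by $\sign\underline\chi$ and using \eqref{e:kato}, we obtain
\begin{equation}\label{e:K1}
\delta\ddt\|\underline\chi\|_1+\|\underline\xi\|_1\le\|\underline w\|_1+\lambda\|\underline\chi\|_1.
\end{equation}
Next, the function $v=\delta\underline u-\underline\chi$ belongs to $Z$ for a.a.\ $t$. Since $A\underline u=-\underline\chi_t$, it solves
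\[
Av+\underline w=\underline\xi-\lambda\underline\chi.
\]
Where $\delta|\underline u|>|\underline\chi|$, we have $\sign v=\sign\underline u=\sign\underline w$. Elsewhere, $|\underline w|\le|\underline u|/c_0\le|\underline\chi|/(c_0\delta)$. In both cases $|\underline w|\le\underline w\sign v+2|\underline\chi|/(c_0\delta)$. Testing the equation for $v$ by $\sign v$, we thus get
\begin{equation}\label{e:K2}
\|\underline w\|_1\le\|\underline\xi\|_1+\Big(\lambda+\frac2{c_0\delta}\Big)\|\underline\chi\|_1.
\end{equation}
When \eqref{e:K1} and \eqref{e:K2} are added, both $\|\underline\xi\|_1$ and $\|\underline w\|_1$ cancel. Gronwall's lemma gives \eqref{e:L1}.\qed

\appendix
\section{Appendix}

Here we solve \eqref{e:n1}--\eqref{e:n0} for fixed $n$. Constants may now depend on $n$.

\paragraph{The non-viscous case.}
The operator $\mathcal Bv=A\alpha_n(Av+\phi_n(v))$ is Lipschitz from $Z$ to $Z'$. Let $v=v_1-v_2$ and $g=\phi_n(v_1)-\phi_n(v_2)$. For some measurable function $\mathsf b$ with $c_0\le\mathsf b\le n$,
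\begin{equation}\label{e:mon}
\langle\mathcal Bv_1-\mathcal Bv_2,v\rangle=\io\mathsf b\,(Av+g)Av\ge\frac{c_0}2\|Av\|^2-C\|v\|^2.
\end{equation}
So $\mathcal B+K:Z\to Z'$ is strongly monotone and bijective for all large $K$. Its restriction to $\mathcal D=\{v\in Z:\mathcal Bv\in H\}$ is then maximal monotone in $H$. By the theory of Lipschitz perturbations of such operators \cite[Ch.~III]{Br}, for every $\chi_{0,n}\in\mathcal D$ the equation $\partial_t\chi_n+\mathcal B\chi_n=0$ has a Lipschitz solution $\chi_n:[0,T]\to H$ starting from $\chi_{0,n}$.

Applying \eqref{e:mon} to time differences, we get $\chi_n\in H^1(0,T;Z)$. Set $w_n=A\chi_n+\phi_n(\chi_n)$ and $u_n=\alpha_n(w_n)$. Both $u_n$ and $Au_n=-\partial_t\chi_n$ lie in $L^\infty(0,T;H)$. Hence $u_n\in L^\infty(0,T;Z)$ and $w_n\in L^\infty(0,T;V)$.

It remains to choose $\chi_{0,n}$. For small $\tau>0$, let $v_\tau\in\mathcal D$ solve $v_\tau+\tau\mathcal Bv_\tau=\chi_0$. Clearly $m(v_\tau)=m_0$. For $\zeta\in Z$, testing by $v_\tau-\zeta$ and using \eqref{e:mon} gives $\limsup_{\tau\searrow0}\|v_\tau-\zeta\|\le\|\chi_0-\zeta\|$. By density, $v_\tau\to\chi_0$ in $H$. With $w_\tau=Av_\tau+\phi_n(v_\tau)$, the convexity of $\ene_n+\frac\lambda2\|\cdot\|^2$ yields
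\[
\ene_n(\chi_0)-\ene_n(v_\tau)+\frac\lambda2\|\chi_0-v_\tau\|^2\ge\io w_\tau(\chi_0-v_\tau)=\tau\io w_\tau A\alpha_n(w_\tau)\ge0.
\]
Since $\ene_n\le\ene$, the choice $\chi_{0,n}=v_\tau$ satisfies \eqref{e:n0} if $\tau=\tau(n)$ is small enough.

\paragraph{The viscous case.}
We take $\chi_{0,n}=\chi_0$. The operator $\alpha_n^{-1}+\delta A:V\to V'$ is Lipschitz and strongly monotone, so it has a Lipschitz inverse $\mathcal R$. The right-hand side of
\[
\delta\partial_t\chi_n+A\chi_n=\alpha_n^{-1}\big(\mathcal R(A\chi_n+\phi_n(\chi_n))\big)-\phi_n(\chi_n)
\]
is a globally Lipschitz function of $\chi_n$ from $V$ to $H$. The contraction principle gives a solution in $H^1(0,T;H)\cap L^2(0,T;Z)$. Put $u_n=\mathcal R(A\chi_n+\phi_n(\chi_n))$ and $w_n=\alpha_n^{-1}(u_n)$. Then \eqref{e:n2} and \eqref{e:res} hold. They imply \eqref{e:n1} and $u_n\in L^2(0,T;Z)$.

\end{document}
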